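\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Nr}{N_{\mathrm{red}}}
\newcommand{\Nb}{N_{\mathrm{blue}}}

\begin{document}
\title{Partitioning a dense graph into two monochromatic connected subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gir\~ao, Letzter and Sahasrabudhe proved that, for large $n$, every $2$-edge-coloured graph on $n$ vertices with minimum degree at least $(2n-5)/3$ has a vertex partition into two monochromatic connected subgraphs, as conjectured by Bal and DeBiasio. We give a short deterministic proof, which works for every $n$. It uses only K\"onig's theorem, degree counting and a greedy matching.
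\end{abstract}

\section{Introduction}\label{sec:introduction}

Erd\H{o}s and Rado noticed that every $2$-coloured complete graph is connected in one of its colours. With more colours, or with some edges missing, one monochromatic connected subgraph may no longer reach every vertex, and one asks how many are needed to cover the vertices, or to partition them.

For $r$-coloured complete graphs, Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} conjectured that a partition with $r-1$ parts exists, and Haxell and Kohayakawa \cite{HK} obtained one with $r$ parts when the graph is large. For a general $2$-coloured graph $G$, Gy\'arf\'as \cite{Gy} observed that K\"onig's theorem gives a cover by at most $\alpha(G)$ monochromatic components, where $\alpha(G)$ is the independence number. Fujita, Furuya, Gy\'arf\'as and T\'oth \cite{FFGT} proved the same bound for partitions.

Bal and DeBiasio \cite{BD} studied these questions under a minimum degree condition. They showed that two monochromatic components cover any $2$-coloured graph $G$ on $n$ vertices with $\delta(G)\ge (2n-5)/3$, and that this bound is sharp for all $n\ge 6$. Their conjecture that the same condition gives a partition was proved, for sufficiently large $n$, by Gir\~ao, Letzter and Sahasrabudhe \cite{GLS}. Our purpose is to give a simpler proof of this theorem, which also removes the restriction on $n$.

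\begin{restatable}{theorem}{thmPartition}\label{thm:partition}
Let $n\ge 1$, and let $G$ be a $2$-coloured graph on $n$ vertices with $\delta(G)\ge \frac{2n-5}{3}$. Then $G$ has a vertex partition into at most two monochromatic connected subgraphs.
\end{restatable}

For $n\ge2$ one can insist on exactly two parts, since a single part can be split by removing a leaf from a monochromatic spanning tree.

The proof in \cite{GLS}, which is the only earlier one that we know of, determines the structure of a counterexample up to errors of order $\log n$, through six claims and five random selections. We construct the partition directly. Starting from a cover by a red and a blue component, we pick a vertex $x$ outside the blue one and a vertex $y$ outside the red one. Every common neighbour of $x$ and $y$ is joined to $x$ in red and to $y$ in blue, so it can go into either part and take a neighbour along. An exact count shows that these neighbours can be assigned greedily.

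Two of the ingredients are known. The cover is the result of Bal and DeBiasio mentioned above, and we include the short derivation from K\"onig's theorem given in \cite{GLS}. The use of vertices that are free to join either part goes back at least to Haxell and Kohayakawa \cite{HK}, and appears in \cite{BD,GLS}, where such vertices are distributed at random. The new steps are the choice of $x$ and $y$ from the cover and the count in Claim~\ref{claim:count}, which together replace both the probabilistic arguments and the structural analysis.

The second theorem of \cite{GLS} is the case $r=3$ of the following statement, also conjectured in \cite{BD}. It has since been proved for all $r$ by Buci\'c, Kor\'andi and Sudakov \cite{BKS}.

\begin{restatable}{theorem}{thmCover}\label{thm:cover}
Every $r$-coloured graph $G$ on $n$ vertices with $\delta(G)\ge(1-2^{-r})n$ can be covered by $r$ monochromatic components, one of each colour.
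\end{restatable}

So that both theorems of \cite{GLS} are proved here, we include a one-paragraph version of their argument.

\subsection{Structure of the paper}

After fixing notation, we prove Theorem~\ref{thm:partition} in Section~\ref{sec:partition}. Section~\ref{sec:cover}, which is independent of it, deals with Theorem~\ref{thm:cover}. Section~\ref{sec:conclusion} contains a remark on the degree condition and some related problems.

\subsection{Notation}

All colourings are edge-colourings, and two colours are always called red and blue. A set of vertices is a \emph{red set} if the red edges inside it form a connected graph on it; in particular, a single vertex is a red set. A \emph{red component} is a maximal red set. We write $N(v)$ and $d(v)$ for the neighbourhood and degree of $v$, and $\Nr(v)$ for the set of vertices joined to $v$ by a red edge. The same conventions apply to other colours.

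A \emph{non-neighbour} of $v$ is a vertex other than $v$ that is not adjacent to $v$. An edge \emph{leaves} a set if exactly one of its ends lies in that set.

\section{Partitioning into two monochromatic sets}\label{sec:partition}

In this section we prove our main result.

\thmPartition*

The only result that we quote is K\"onig's theorem (see \cite[Theorem 2.1.1]{Di}): if the largest matching in a bipartite graph has $m$ edges, then some $m$ vertices meet all of the edges.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Write $V=V(G)$. If some colour has at most two components, then they form the required partition. So suppose that each colour has at least three.

\begin{claim}\label{claim:cover}
There are a red component $R$ and a blue component $B$ with $R\cup B=V$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cover}]
Form a bipartite graph on the red components and the blue components, joining a red one to a blue one when they intersect. A matching of size three would give three vertices of $G$, no two of which share a monochromatic component. These are pairwise non-adjacent, and every other vertex sends them at most one edge of each colour. Their degrees then sum to at most $2(n-3)<2n-5$, which is impossible.

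By K\"onig's theorem, at most two components meet all edges of the bipartite graph. They cover $V$, because the red and blue components of any vertex form an edge. As each colour has at least three components, this cover consists of one component of each colour.
\end{proof}

Let $X=V\setminus B$ and $Y=V\setminus R$. Swapping the colours if necessary, we assume that $|X|\ge|Y|$. The sets $X$ and $Y$ are disjoint, $X$ is a union of at least two blue components, and $Y$ is a union of at least two red components. Hence
\begin{equation}\label{eq:leaving}
\text{edges leaving $X$ are red, edges leaving $Y$ are blue, and no edge joins $X$ to $Y$.}
\end{equation}
Fix $x,x'\in X$ in different blue components, and fix $y\in Y$. The set $\Nr(y)$ lies in $Y$, and misses both $y$ and a red component of $Y$ not containing $y$. So $|\Nr(y)|\le|Y|-2$.

Let $A$ be the set of common neighbours of $x$ and $y$, and let $W$ be the set of their common non-neighbours. By \eqref{eq:leaving}, the set $A$ is disjoint from $X\cup Y$, and each of its vertices is joined to $x$ in red and to $y$ in blue.

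\begin{claim}\label{claim:count}
If $v\notin A$ has at least $k$ non-neighbours outside $A$, then $v$ has at least $|W|+k-2$ neighbours in $A$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count}]
As $x$ and $y$ are non-adjacent, $|N(x)\cup N(y)|=n-2-|W|$. Thus
\[
d(x)+d(y)=(n-2-|W|)+|A|
\qquad\text{and}\qquad
d(v)\le (n-|A|-1-k)+|N(v)\cap A|.
\]
Adding these gives $2n-5\le 2n-3-|W|-k+|N(v)\cap A|$, as required.
\end{proof}

The sets $W$, $\Nr(y)$ and $A$ are pairwise disjoint. We greedily match $W\cup\Nr(y)$ into $A$, starting with $W$. Each vertex of $W$ has $x$ and $y$ as non-neighbours, so by Claim~\ref{claim:count} it has at least $|W|$ neighbours in $A$, and all of $W$ can be matched. Each vertex of $\Nr(y)$ is non-adjacent to all of $X$, so it has at least $|W|+|X|-2\ge|W|+|\Nr(y)|$ neighbours in $A$, and these vertices can be matched next. The resulting matching $M$ satisfies
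\begin{equation}\label{eq:size}
|M|=|W|+|\Nr(y)|\le|W|+|Y|-2.
\end{equation}
Our partition is
\[
T=\{y\}\cup\bigl(N(y)\setminus A\bigr)\cup\{\text{ends of blue edges of }M\},
\qquad S=V\setminus T.
\]

First, $T$ is a blue set. Indeed, each blue edge of $M$ is attached to $y$ in blue through its end in $A$. By \eqref{eq:leaving}, every vertex of $\Nr(y)$ lies on such an edge, and the remaining vertices of $T\setminus\{y\}$ are blue neighbours of $y$. Since $y\in B$, it follows that $T\subseteq B$, and so $X\subseteq S$.

It remains to join each $v\in S\setminus\{x\}$ to $x$ by a red path inside $S$. Any such $v$ lies in $N(x)\cup W$, so there are three cases.
\begin{enumerate}
\item If $v\in\Nr(x)$, we use the edge $vx$.

\item If $v\in W$, then its edge $va$ in $M$ is red, as $v\notin T$. So $a\in S$, and we use the path $vax$.

\item If $v\in\Nb(x)$, then $v$ lies in $X$, in a different blue component from $x'$. If $v$ is adjacent to $x'$, then $vx'$ is red, and we are done because $x'\in S$ falls under one of the first two cases. Otherwise, all vertices of $Y\cup\{x'\}$ are non-neighbours of $v$, so Claim~\ref{claim:count} gives $v$ at least $|W|+|Y|-1$ neighbours in $A$. By \eqref{eq:size}, one of them, say $a$, is unmatched. Then $a\in S$, and the path $vax$ is red by \eqref{eq:leaving}.
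\end{enumerate}
Thus $S$ is a red set, and the theorem is proved.
\end{proof}

\section{Covering with one component of each colour}\label{sec:cover}

We now turn to the second statement from the introduction.

\thmCover*

The proof follows the approach of \cite{BKS}, with a standard rank computation in place of Alon's set-pairs inequality \cite{Al}. We claim no new idea here.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Number the components of each colour, and let $c_i(v)$ be the number of the component of colour $i$ that contains $v$. Consider the real $n\times n$ matrix with entries
\[
P_{uv}=\prod_{i=1}^r\bigl(c_i(u)-c_i(v)\bigr),\qquad u,v\in V(G).
\]
We have $P_{uv}=0$ exactly when $u$ and $v$ share a monochromatic component, so each row has at most $n-1-\delta(G)<n/2^r$ non-zero entries. Expanding the product writes $P$ as a sum of $2^r$ matrices of rank at most one, so its row space is spanned by at most $2^r$ rows. These rows have fewer than $n$ non-zero entries in total, so they all vanish in some column $v$. Then the whole column is zero, which means that the $r$ components containing $v$ cover $V(G)$.
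\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:partition} uses the degree condition only for an independent triple in Claim~\ref{claim:cover}, and for triples $\{x,y,v\}$ with $v\in W\cup\Nr(y)\cup\Nb(x)$. The conclusion therefore holds whenever every three vertices that span at most one edge have degree sum at least $2n-5$.

Gir\~ao, Letzter and Sahasrabudhe proposed an extension of their theorem to more parts.

\begin{conjecture}[\cite{GLS}]\label{conj:t}
If $n$ is large in terms of $t$, then every $2$-coloured graph on $n$ vertices with minimum degree at least $\frac{2n-2t-1}{t+1}$ has a vertex partition into at most $t$ monochromatic connected subgraphs.
\end{conjecture}

They proved the corresponding statement for covers. Our way of turning a cover into a partition relies on the degrees of just three vertices summing to about $2n$, and it does not settle Conjecture~\ref{conj:t} for $t\ge3$.

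A similar gap between covers and partitions occurs for $2$-coloured spanning subgraphs of $K_{n,n}$. Bispo, Kontogeorgiou, Lage, Mota and Skarmeta \cite{BKLMS} showed that minimum degree $\lfloor(2n+1)/3\rfloor$ guarantees a cover by three monochromatic components, whereas the partition result of Fern\'andez, Pavez-Sign\'e and Stein \cite{FPS} asks for $(13/16+o(1))n$. It would be interesting to know whether a matching argument can narrow this gap.

\end{document}
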